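# Duality, ℓ²-Betti numbers and cohomology of palindromic automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glover and Jensen showed that the palindromic automorphism group of the free group $F_n$ has virtual cohomological dimension $n-1$. We prove that it is a virtual duality group and that its $\ell^2$-homology is concentrated in degree $n-1$. For every $n$ we compute its Farrell cohomology at odd primes, its mod 2 cohomology groups, and the mod 2 cohomology ring of its elementary subgroup. Duality and $\ell^2$-concentration also hold for $\mathrm{Out}(G)$ and $\mathrm{Aut}(G)$ when $G$ is a free product of finitely many finite groups. This answers a question of Gaboriau, Guerch and Horbez, and the case of finite factors in a question of Lyman.

## 1. Introduction

Let $F_n$ be free on $a_1,\dots,a_n$, and put $[n]=\{1,\dots,n\}$. The palindromic automorphism group $\Pi_n=\Pi A(F_n)$ consists of the automorphisms sending each $a_i$ to a palindrome. Its elementary subgroup $E_n=E\Pi A(F_n)$ is generated by the maps $(a_i\|a_j)\colon a_i\mapsto a_ja_ia_j$. By Collins [Co], $\Pi_n=E_n\rtimes(\mathbb Z/2\wr\Sigma_n)$. The group $\Pi_n$ is commensurable with $\mathrm{Out}(W_{n+1})$, where $W_N$ is the free product of $N$ groups of order 2.

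### Previous results

The main theorem of Glover and Jensen [GJ] says that $\operatorname{vcd}\Pi_n=n-1$, that $E_n$ is torsion free, and that $H^{n-1}(\Pi_n;\mathbb Q)=0$. It gives the Krull dimension of the Farrell cohomology $\hat H^*(\Pi_n;\mathbb Z_{(p)})$, and the period when that dimension is one. For odd $p$ and $n=p,p+1,p+2$, it identifies this cohomology with that of $\Sigma_p$.

The strongest later results known to me are the following.

- Jensen, McCammond and Meier [JMM1] proved that $\chi(E_n)=(1-n)^{n-1}$.
- Griffin [Gr] described the homology of automorphism groups of free products, including $\mathrm{Aut}(W_N)$, in terms of forests.
- Gaboriau, Guerch and Horbez [GGH] proved that the $\ell^2$-Betti numbers, homology growth and torsion growth of $\mathrm{Out}(W_N)$ vanish in degrees at most $\lfloor N/2\rfloor-1$, and that $b^{(2)}_{N-2}>0$. They asked whether the $\ell^2$-Betti numbers vanish in all degrees up to $N-3$.
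- Lyman [Ly] asked whether $\mathrm{Out}(G)$ is a virtual duality group when $G$ is a free product of finite and cyclic groups. For finite factors this was known for at most four factors, using one-endedness results of Das and Lyman. It can fail when there is an infinite cyclic factor.

### New results

A *forest* on $[n]$ is a partially defined map $f$ from $[n]$ to itself with no periodic points. We regard $f(i)$ as the parent of $i$, and write $|f|$ for the size of the domain. A sequence of finite-index subgroups $Q_k\le Q$ is *Farber* if, for each $g\neq1$, the proportion of points of $Q/Q_k$ fixed by $g$ tends to zero.

**Theorem A.** *Let $n\ge2$.*

1. *$E_n$ is a Bieri–Eckmann duality group of dimension $n-1$.*

2. *We have $b_j^{(2)}(\Pi_n)=0$ for $j\ne n-1$, and $b_{n-1}^{(2)}(\Pi_n)=(n-1)^{n-1}/(2^nn!)$. For every Farber sequence $(Q_k)$ in $E_n$, every field $\mathbb K$ and every $j$,*
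$$\frac{\dim H_j(Q_k;\mathbb K)}{[E_n:Q_k]}\longrightarrow\begin{cases}(n-1)^{n-1}&j=n-1,\\0&j\ne n-1,\end{cases}\qquad \frac{\log|H_j(Q_k;\mathbb Z)_{\rm tors}|}{[E_n:Q_k]}\longrightarrow0 .$$

3. *For every $\mathbb Z[\frac12]\Sigma_n$-module $M$, restriction gives isomorphisms $H^*(\Pi_n;M)\cong H^*(\Sigma_n;M)$ and $\hat H^*(\Pi_n;M)\cong\hat H^*(\Sigma_n;M)$. In particular, for every odd prime $p$ there is a ring isomorphism*
$$\hat H^*(\Pi_n;\mathbb Z_{(p)})\cong\hat H^*(\Sigma_n;\mathbb Z_{(p)}).$$

4. *$H^*(E_n;\mathbb F_2)$ is the commutative algebra with degree-one generators $\alpha_{ij}$, for $i\ne j$ in $[n]$, and the following relations, in which different letters denote different indices:*
$$\alpha_{ij}\alpha_{ji}=0,\qquad \alpha_{ij}\alpha_{ik}=\alpha_{ij}\alpha_{jk}+\alpha_{ik}\alpha_{kj},\qquad \alpha_{ik}^2=\sum_{j\ne i,k}\alpha_{ij}\alpha_{jk}.$$
*The monomials $\alpha_f=\prod_i\alpha_{i,f(i)}$, for forests $f$, form a basis. The Poincaré polynomial is $(1+nt)^{n-1}$.*

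5. *Let $(f,e)$ run over representatives of the $\Sigma_n$-orbits of pairs consisting of a forest $f$ and a vector $e\in\mathbb Z_{\ge0}^n$. Let $\Sigma_{f,e}$ be the stabilizer and put $|e|=\sum e_i$. Then*
$$H^j(\Pi_n;\mathbb F_2)\cong\bigoplus_{(f,e)}H^{j-|f|-|e|}(\Sigma_{f,e};\mathbb F_2).$$

**Theorem B.** *Let $G$ be a free product of $N\ge3$ nontrivial finite groups. Let $(Q,d)$ be $(\mathrm{Out}(G),N-2)$ or $(\mathrm{Aut}(G),N-1)$.*

1. *$Q$ is a virtual duality group of dimension $d$.*

2. *We have $b_j^{(2)}(Q)=0$ for $j\ne d$, and $b_d^{(2)}(Q)=(-1)^d\chi(Q)$. In particular, the only nonzero $\ell^2$-Betti number of $\mathrm{Out}(W_N)$ is*
$$b^{(2)}_{N-2}(\mathrm{Out}(W_N))=\frac{(N-2)^{N-2}}{2^{N-2}\,N!}.$$

3. *For every Farber sequence $(Q_k)$ in $Q$, every field $\mathbb K$ and every $j<d$,*
$$\frac{\dim H_j(Q_k;\mathbb K)}{[Q:Q_k]}\to b_j^{(2)}(Q),\qquad\frac{\log|H_j(Q_k;\mathbb Z)_{\rm tors}|}{[Q:Q_k]}\to0.$$
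*If the $Q_k$ are torsion free, this holds for all $j$.*

Parts (1) and (2) of Theorem A go beyond [Ly] and [GGH] for every $n\ge4$. Part (3) extends the Farrell cohomology calculation of [GJ] from three ranks to all ranks. Its ordinary-cohomology half also follows readily from [MM] or [Gr], and I do not claim that half as new. Part (5) is a palindromic counterpart of [Gr, Theorem C].

Duality, the $\ell^2$-Betti numbers and the cohomology ring were known for the pure symmetric automorphism group of $F_n$ [BMMM, McM, JMM2]. Those proofs use the infinite cell stabilizers of the McCullough–Miller complex. For finite free factors these stabilizers are finite, so we use a different contractible complex, whose fundamental domain is one simplex. It is a relative of the complexes used for homological stability in [HW, CDG]. The strategy of comparing a complex of free factors with Outer space and then applying [ABFG] comes from [GGH].

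## 2. A contractible complex

In §§2–4, $G=G_0*G_1*\dots*G_n$, with each $G_i$ finite and nontrivial. Let $\pi_i\colon G\to G_i$ be the retraction killing the other factors.

Let $\Gamma=\Gamma(G)$ be the group of automorphisms $\varphi$ that fix $G_0$ pointwise, send each $G_i$ to a conjugate, and satisfy $\pi_i\varphi=\pi_i$ for all $i$. Since $G_i$ is its own normalizer, for each $i\in[n]$ there is a unique $w_i=w_i(\varphi)\in\ker\pi_i$ such that
$$\varphi(g)=w_igw_i^{-1}\qquad(g\in G_i).$$
These elements satisfy
$$w_i(\varphi\psi)=\varphi(w_i(\psi))\,w_i(\varphi).\tag{1}$$

A *basis* is a tuple $(H_1,\dots,H_n)$, with $H_i$ conjugate to $G_i$, such that $G=G_0*H_1*\dots*H_n$. The group $\Gamma$ acts simply transitively on bases.

Assume $n\ge1$. By [KV, MM], $\mathrm{Out}(G)$ is virtually torsion free and acts properly and cocompactly on a contractible complex $\mathcal L$ of dimension $n-1$.

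**Lemma 2.1.** *The map $\Gamma\to\mathrm{Out}(G)$ has finite kernel and finite-index image. Some torsion-free finite-index subgroup $\Lambda\le\Gamma$ embeds in $\mathrm{Out}(G)$, and $G\rtimes\Lambda$ has finite index in $\mathrm{Aut}(G)$.*

*Proof.* The centralizer of $G_0$ lies in $G_0$, so the kernel is finite. Automorphisms permute the conjugacy classes of the $G_i$, since these are the classes of maximal finite subgroups. An outer automorphism preserving each class has a representative preserving $G_0$. After composition with an element of $\Gamma$, this representative preserves every $G_i$. There are only finitely many such automorphisms, so the image has finite index.

By Baumslag's theorem, the automorphism group of a finitely generated residually finite group is residually finite. So we can choose a torsion-free $\Lambda$ meeting the finite kernel trivially. The last assertion follows because $\mathrm{Inn}(G)\cong G$. ∎

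In particular, all these groups are residually finite and of type $F_\infty$.

For $\emptyset\ne B\subseteq[n]$, put
$$A_B=\langle G_j:0\le j\le n,\ j\notin B\rangle,\qquad A_i=A_{\{i\}},\qquad P_B=\{\varphi\in\Gamma:\varphi(A_i)=A_i\text{ for all }i\in B\}.$$
We regard $\Gamma(A_B)$ as a subgroup of $\Gamma$, acting trivially on $G_i$ for $i\in B$.

**Lemma 2.2.** *If $\varphi\in P_B$, then $w_j(\varphi)\in A_B$ for all $j\in[n]$. Moreover*
$$P_B=K_B\rtimes\Gamma(A_B),\qquad K_B\cong(A_B)^{B},$$
*where $(u_i)_{i\in B}\in K_B$ fixes $A_B$ and conjugates $G_i$ by $u_i^{-1}$. The action of $\Gamma(A_B)$ on $K_B$ is diagonal.*

*Proof.* Suppose $\varphi(A_i)=A_i$. For $j\ne i$, the group $A_i\cap w_jA_iw_j^{-1}$ contains $\varphi(G_j)\neq1$. Free factors are malnormal, so $w_j\in A_i$.

Next, $A_i$ and $w_iG_iw_i^{-1}$ generate $G=A_i*G_i$. Suppose $w_i\notin A_iG_i$. Write $w_i=aug$, where $a\in A_i$, $g\in G_i$, and the reduced word $u$ begins with a $G_i$-syllable and ends with an $A_i$-syllable. An alternating product of nontrivial elements of $A_i$ and $uG_iu^{-1}$ is reduced as written. It therefore lies in $A_i$ or has at least five syllables. Thus no nontrivial element of $G_i$ is obtained, a contradiction. Hence $w_i\in A_iG_i$, and $\pi_i(w_i)=1$ gives $w_i\in A_i$.

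Since $A_B=\bigcap_{i\in B}A_i$, the first assertion follows. Also, every $\varphi\in P_B$ restricts to an element of $\Gamma(A_B)$, and the kernel of restriction lies in $K_B$. Conversely, $K_B$ and $\Gamma(A_B)$ preserve each $A_i$ with $i\in B$. The description of the action follows from (1). ∎

Let $X$ be the simplicial complex whose vertices are the subgroups $\varphi(A_i)$ and whose simplices are the sets $\{\varphi(A_i):i\in B\}$, for $\varphi\in\Gamma$.

The vertex $\varphi(A_i)$ determines $i$, as the unique index for which $\pi_i$ kills it. Hence $\Delta=\{A_1,\dots,A_n\}$ is a strict fundamental domain for $\Gamma$. The face $\Delta_B=\{A_i:i\in B\}$ has stabilizer $P_B$, which fixes it pointwise.

**Theorem 2.3.** *$X$ is contractible.*

*Proof.* Let $\mathcal O(G)$ be unprojectivized Outer space. Its points are the minimal simplicial metric $G$-trees with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $G_i$. For one factor it is a point, and for two factors it is an open ray. In general it is contractible [GL1, Theorem 4.2 and Corollary 4.4].

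The trees are locally finite, so the weak topology agrees with the length-function topology [GL2, Proposition 5.4]. Call a vertex *labelled* if its stabilizer is nontrivial, and let $v_i$ be the vertex fixed by $G_i$. The topology is also that of pointwise convergence of distances between labelled vertices. Indeed, if nontrivial elements $h,h'$ fix distinct vertices $v,v'$, then $\|hh'\|=2d(v,v')$, and conversely
$$\|g\|=\max\{0,\ d(v_0,g^2v_0)-d(v_0,gv_0)\}.$$
In particular, $\mathcal O(G)$ is metrizable.

*Step 1: an open cover with nerve $X$.* For $T\in\mathcal O(G)$, the quotient $T/G$ is a finite tree. It has at least two leaves, all among the images $\bar v_0,\dots,\bar v_n$ of the labelled vertices. Lift it to a subtree $D\subset T$ containing $v_0$. By Bass–Serre theory, the labelled vertices of $D$ give a basis $(\varphi(G_i))_{i\in[n]}$, with $\varphi\in\Gamma$.

Suppose $i\ge1$ and $\bar v_i$ is a leaf. Remove from $T$ the open edges lying over the edge at $\bar v_i$. Let $A_i(T)$ be the stabilizer of the component containing $v_0$. Then $A_i(T)=\varphi(A_i)$.

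For a vertex $A=\psi(A_i)$ of $X$, put
$$U(A)=\{T:\bar v_i\text{ is a leaf and }A_i(T)=A\}.$$
These sets cover $\mathcal O(G)$. Each is a union of open cones. A labelled leaf of the quotient cannot be blown up, so $U(A)$ contains every tree that collapses to one of its members. Hence $U(A)$ is open.

The formula $A_i(T)=\varphi(A_i)$ shows that sets with a common point span a simplex of $X$. Conversely, every basis arises from a tree whose quotient is a star centred at $\bar v_0$. So the nerve of the cover is $X$. By the nerve theorem and equivariance, it suffices to show that each $U_B=\bigcap_{i\in B}U(A_i)$ is contractible.

*Step 2: a description of $U_B$.* Put $A=A_B$. Let $\mathcal Y$ be the set of equivariant isometry classes of pairs $(Y,(x_i)_{i\in B})$ such that:

- $Y$ is a simplicial metric $A$-tree with trivial edge stabilizers, whose minimal subtree $Y_0$ belongs to $\mathcal O(A)$;
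- the points $ax_i$, for $(a,i)\in A\times B$, are pairwise distinct valence-one points outside $Y_0$;
- $Y$ is the convex hull of $Y_0$ and these points.

Call the points $ax_i$ and the labelled vertices of $Y_0$ *distinguished*. Topologize $\mathcal Y$ by pointwise convergence of distances between distinguished points.

Given such a pair, form $G\times_AY$ and identify $(g,x_i)$ with $(gh,x_i)$ for all $g\in G$, $i\in B$ and $h\in G_i$. In the quotient graph of groups, this places $G_i$ at the leaf $\bar x_i$. The result is a tree in $U_B$.

Conversely, let $T\in U_B$, and choose $D$ and $\varphi$ as in Step 1. Then $\varphi\in P_B$. By Lemma 2.2, the groups $\varphi(G_j)$ with $j\notin B$ generate $A$, and all $w_j(\varphi)$ lie in $A$. So $Y=A\cdot D$ is the convex hull of the $A$-orbits of $v_0,\dots,v_n$. It is the Bass–Serre tree of the graph of groups obtained from $T/G$ by making the groups at the leaves in $B$ trivial. Taking $x_i=v_i$ gives the inverse construction.

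Both constructions are continuous. Distances in $Y$ are distances in $T$. In the other direction, a distance between labelled vertices of $T$ is a finite sum of distances between distinguished points of $Y$. The terms of this sum are determined by normal forms in $A*(\ast_{i\in B}G_i)$, independently of $Y$. Thus $U_B\cong\mathcal Y$.

*Step 3: contracting $\mathcal Y$.* First extend $Y$ at each $ax_i$ by a segment whose length grows from 0 to 1, and move the marked point to its free end.

Next let $s$ decrease from 1 to 0. In the original tree $Y$, let $x_i(s)\in[v_0,x_i]$ be the point at distance $s\,d(v_0,x_i)$ from $v_0$. For each $(a,i)$, attach a separate unit segment at $ax_i(s)$ and mark its free end. Then take the convex hull of $Y_0$ and the new marked points.

Both stages stay in $\mathcal Y$. They are continuous because, in a tree, the distance between points on two geodesics depends continuously on their positions and on the distances between the four endpoints.

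The final tree is $Y_0$ with unit segments attached along the orbit of $v_0$, so it depends only on $Y_0$. The identity of $\mathcal Y$ is therefore homotopic to a map factoring through the contractible space $\mathcal O(A)$. ∎

Consequently, every $\Gamma$-module $M$ has a spectral sequence [Br, VII.7]
$$E_1^{p,q}=\bigoplus_{|B|=p+1}H^q(P_B;M)\ \Longrightarrow\ H^{p+q}(\Gamma;M),\tag{2}$$
in which $d_1$ is the alternating sum of the restriction maps.

## 3. Duality

A $Q$-module is *induced* if it has the form $\mathbb ZQ\otimes C$ for an abelian group $C$. Restrictions of induced modules to subgroups are induced.

Say that $Q$ has property $D_r$ if $H^j(Q;M)=0$ for all $j<r$ and all induced $M$. By Shapiro's lemma, this property passes in both directions between a group and a finite-index subgroup.

**Lemma 3.1.** *Let $K\trianglelefteq Q$ be infinite and of type $FP_\infty$. If $Q/K$ has $D_r$, then $Q$ has $D_{r+1}$.*

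*Proof.* Write $M=\mathbb ZQ\otimes C=\bigoplus_{x\in Q/K}xM_0$, with $M_0=\mathbb ZK\otimes C$. Since $K$ is $FP_\infty$,
$$H^q(K;M)=\bigoplus_{x\in Q/K}H^q(K;xM_0).$$
The group $Q/K$ permutes these summands simply transitively, so this is an induced $Q/K$-module. It is zero for $q=0$, because $K$ is infinite. Hence $H^p(Q/K;H^q(K;M))$ vanishes unless $p\ge r$ and $q\ge1$. Apply the Hochschild–Serre spectral sequence. ∎

**Proposition 3.2.** *$\Gamma$ has $D_{n-1}$.*

*Proof.* Induct on $n$. The case $n=1$ is vacuous. If $B\ne[n]$, then $K_B$ is infinite and $FP_\infty$, and $\Gamma(A_B)$ has $D_{n-|B|-1}$. By Lemma 3.1, $P_B$ has $D_{n-|B|}$. This also holds, vacuously, for $B=[n]$. So for induced $M$, all terms of (2) with $p+q<n-1$ vanish. ∎

*Proof of Theorem B(1).* Here $N=n+1$. The Bieri–Eckmann criterion [Br, VIII.10.1] says that a group of type $FP$ is a duality group of dimension $d$ if its cohomology with every induced module vanishes outside degree $d$.

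Any torsion-free finite-index subgroup of $\Gamma$ acts freely and cocompactly on $\mathcal L$. It is therefore of type $FP$, with cohomological dimension at most $n-1$. By Proposition 3.2, it is a duality group of dimension $n-1$.

Likewise, $G\rtimes\Lambda$ is virtually of type $FP$, has virtual cohomological dimension at most $n$, and has $D_n$ by Lemma 3.1. Lemma 2.1 completes the proof. ∎

## 4. Homology growth and ℓ²-Betti numbers

Say that a countable residually finite group has $CR_d$ if it has the cheap $\alpha$-rebuilding property of Abért, Bergeron, Frączyk and Gaboriau for all integers $0\le\alpha<d$. We allow $d=\infty$. For $d\le0$ the condition is vacuous.

We need only the following facts about residually finite groups [ABFG, Corollary 10.13 and Theorems 10.9, 10.20]. They are also stated in [GGH, §2.1].

- **(C1)** $\mathbb Z$ has $CR_\infty$. Property $CR_d$ passes in both directions between a group and a finite-index subgroup.
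- **(C2)** Suppose $Q$ acts cocompactly on a contractible CW complex, and cell stabilizers fix their cells pointwise. If the stabilizer of every $j$-cell has $CR_{d-j}$, then $Q$ has $CR_d$.
- **(C3)** If $Q$ is of type $F_\infty$ and has $CR_d$, then for every Farber sequence, every field and every $j<d$, both ratios in Theorem B(3) tend to zero.

To imitate §3, we must gain one degree in passing from $\Gamma(A_B)$ to $P_B$. We do this by proving a statement about extensions of $\Gamma$, with a hypothesis on certain cyclic subgroups.

Let $\mathcal Z$ be the smallest isomorphism-closed class of groups that contains $\mathbb Z$ and is closed under two operations:

- passing to a finite-index overgroup;
- forming an amalgam or HNN extension with vertex and edge groups in $\mathcal Z$.

This class contains $\mathbb Z^l$ for all $l\ge1$.

**Lemma 4.1.** *Let $\rho\colon P\to H$ be a surjection, with $P$ countable and residually finite. Suppose the preimage of every infinite cyclic subgroup of $H$ has $CR_\infty$.*

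*(a) If $H\in\mathcal Z$, then $P$ has $CR_\infty$.*

*(b) Suppose $H=A^k$, where $k\ge1$ and $A$ is infinite, finitely generated and virtually free. If $\ker\rho$ has $CR_r$, then $P$ has $CR_{r+1}$.*

*Proof.* (a) The hypothesis passes to subgroups of $H$ and their preimages. Induct on the construction of $H$, using (C1) for finite-index overgroups and (C2) for Bass–Serre trees.

(b) Choose a free subgroup $F$ of finite index in $A$. It acts cocompactly, without inversions, on a tree with infinite cyclic vertex stabilizers and trivial edge stabilizers. If $F\cong\mathbb Z$, this tree is a point.

Let $F^k$ act on the product of $k$ copies of the tree. Cell stabilizers are free abelian of finite rank, and vertex stabilizers are nontrivial. By (a), a cell stabilizer in $\rho^{-1}(F^k)$ has $CR_\infty$ unless it equals $\ker\rho$. The latter happens only for cells of positive dimension. Apply (C2) and (C1). ∎

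Call $\psi\in\Gamma(G)$ *triangular* if, for some total order $\prec$ on $[n]$,
$$w_i(\psi)\in\langle G_0,\ G_j:j\prec i\rangle\qquad\text{for all }i\in[n].$$
Such a $\psi$ preserves each *initial segment*, meaning a subgroup generated by $G_0$ and the first few factors in this order. By (1), the elements that are triangular for a fixed order form a subgroup.

The next lemma adapts the familiar splitting of a polynomially growing mapping torus; compare [AGHK].

**Lemma 4.2.** *If $\psi$ is triangular, then $G^k\rtimes_\psi\mathbb Z\in\mathcal Z$, where $\psi$ acts diagonally.*

*Proof.* We prove that $J\rtimes_\psi\langle z\rangle\in\mathcal Z$ for every finite direct product $J$ of initial segments. Induct on the total number of free factors in these segments. If $J$ is finite, the group is virtually $\mathbb Z$.

Otherwise write $J=J'\times(C*G_i)$, where $C$ is the initial segment preceding $G_i$. Put $z'=w_i(\psi)^{-1}z$, with $w_i(\psi)\in C$ placed in the last coordinate. Then $z'$ normalizes $C$, centralizes $G_i$, and acts on $J'$ as $\psi$. Hence
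$$J\rtimes\langle z\rangle=\bigl((J'\times C)\rtimes\langle z\rangle\bigr)\ *_{J'\rtimes\langle z'\rangle}\ \bigl((J'\rtimes\langle z'\rangle)\times G_i\bigr).$$
The first vertex group and the edge group belong to $\mathcal Z$ by induction. The second vertex group contains the edge group with finite index. ∎

**Proposition 4.3.** *Let $n\ge1$ and $r\ge0$. Let $\rho\colon P\to\Gamma(G)$ be a surjection, with $P$ countable and residually finite. Suppose that $\ker\rho$ has $CR_r$, and that $\rho^{-1}\langle\psi\rangle$ has $CR_\infty$ for every triangular $\psi$ of infinite order. Then $P$ has $CR_{n-1+r}$.*

*Proof.* Induct on $n$, for all $r$ and $\rho$ at once. Let $P$ act on $X$. By (C2), it suffices to prove that $\rho^{-1}(P_B)$ has $CR_{n+r-|B|}$ for every $B$.

For $B=[n]$ the group $P_B$ is finite, so this follows from (C1). This also settles the case $n=1$.

For $B\neq[n]$, consider the composite surjection
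$$\rho'\colon\rho^{-1}(P_B)\longrightarrow P_B\longrightarrow\Gamma(A_B).$$
Its kernel is $\rho^{-1}(K_B)$. Every element of $K_B$ is triangular, for any order that puts $B$ last. So Lemma 4.1(b) shows that $\ker\rho'$ has $CR_{r+1}$.

Let $\psi\in\Gamma(A_B)$ be triangular of infinite order. Extend its order to $[n]$ by putting $B$ last. Every element of $K_B\rtimes\langle\psi\rangle$ is then triangular. This group belongs to $\mathcal Z$, by Lemma 4.2 applied to $A_B$. Lemma 4.1(a) shows that
$$(\rho')^{-1}\langle\psi\rangle=\rho^{-1}(K_B\rtimes\langle\psi\rangle)$$
has $CR_\infty$.

The induction hypothesis now applies to $\rho'$, with $n-|B|$ in place of $n$ and $r+1$ in place of $r$. It gives $CR_{n+r-|B|}$, as required. ∎

*Proof of Theorem B(2) and (3).* Taking $\rho$ to be the identity and $r=0$ shows that $\Gamma$ has $CR_{n-1}$.

Next take $\rho\colon G\rtimes\Gamma\to\Gamma$. The source is residually finite, because it contains $G\rtimes\Lambda$ with finite index. Applying Lemma 4.1 to identity maps, and using Lemma 4.2, we see that $G$ has $CR_1$ and that $G\rtimes_\psi\mathbb Z$ has $CR_\infty$ for triangular $\psi$. So $G\rtimes\Gamma$ has $CR_n$.

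By Lemma 2.1, $Q$ has $CR_d$ in both cases. By (C3), both ratios in Theorem B(3) tend to zero for $j<d$.

Suppose the $Q_k$ are torsion free. They have cohomological dimension $d$. Their homology therefore vanishes above degree $d$, and $H_d(Q_k;\mathbb Z)$ is torsion free. The identity
$$\sum_j(-1)^j\dim H_j(Q_k;\mathbb K)=[Q:Q_k]\,\chi(Q)$$
shows that the normalized $d$th Betti number tends to $(-1)^d\chi(Q)$.

Finally, take $\mathbb K=\mathbb Q$ and a chain of torsion-free finite-index normal subgroups with trivial intersection. Lück's approximation theorem [Lü] identifies the limits of the normalized Betti numbers with the $\ell^2$-Betti numbers. The explicit value for $\mathrm{Out}(W_N)$ is computed in the next section. ∎

## 5. Palindromic groups and odd primes

From now on $G=W_{n+1}$ and $G_i=\langle s_i\rangle$. We use the standard identification; see [JMM1, §6]. The even-length subgroup of $G$ is characteristic and is free on $a_i=s_is_0$. We identify it with $F_n$. Conjugation by $s_0$ induces the involution $\sigma$ that inverts every $a_i$.

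An automorphism of $F_n$ is palindromic exactly when it commutes with $\sigma$. Therefore
$$\Pi_n=\{\varphi\in\mathrm{Aut}(W_{n+1}):\varphi(s_0)=s_0\}=\Gamma\rtimes\Sigma_n.$$
Under this identification, $(a_i\|a_j)$ conjugates $s_i$ by $s_js_0$, and inversion of $a_i$ conjugates $s_i$ by $s_0$. It follows that $\Gamma=E_n\rtimes(\mathbb Z/2)^n$, where $(\mathbb Z/2)^n=P_{[n]}$. It also follows that $\Gamma$ is generated by the maps $c_{ij}$ conjugating $s_i$ by $s_j$, for $i\in[n]$, $0\le j\le n$ and $j\ne i$.

By (1), the functions
$$y_{ij}(\varphi)=\pi_j(w_i(\varphi))\in\mathbb F_2$$
are homomorphisms. They are dual to the generators $c_{ij}$. Put
$$\alpha_{ij}=y_{ij}\quad(i,j\in[n]),\qquad t_i=y_{i0}+\sum_{j\in[n]\setminus\{i\}}\alpha_{ij}.$$
Thus $t_i$ is the parity of the length of $w_i$. The map $(t_1,\dots,t_n)\colon\Gamma\to\mathbb F_2^n$ kills $E_n$ and is an isomorphism on $P_{[n]}$. Its kernel is therefore $E_n$.

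Since $P_{[n]}$ fixes $\Delta$, this simplex is also a strict fundamental domain for $E_n$. By Lemma 2.2, the face stabilizers are
$$E_n\cap P_B\cong(F_{n-|B|})^B\rtimes E_{n-|B|}.\tag{3}$$
Here $F_{n-|B|}$ is free on the $a_j$ with $j\in[n]\setminus B$, and $E_0=E_1=1$. By induction, $E_n$ has finite cohomological dimension. This recovers the fact that it is torsion free.

*Proof of Theorem A(1) and (2).* The group $E_n$ is torsion free and has finite index in $\Gamma$, so the arguments of §§3–4 apply to it with $d=n-1$. We have $[\Pi_n:E_n]=2^nn!$. We also have $\chi(E_n)=(1-n)^{n-1}$, by [JMM1] or by Proposition 6.1 below. This gives the stated values. ∎

The map $\Pi_n\to\mathrm{Out}(W_{n+1})$ has kernel $\langle\sigma\rangle$. Its image is the stabilizer of the conjugacy class of $s_0$, which has index $n+1$. Hence $\chi(\mathrm{Out}(W_{n+1}))=2\chi(\Pi_n)/(n+1)$. This gives the formula in Theorem B(2).

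*Proof of Theorem A(3).* Put $R=\mathbb Z[\frac12]$. Each $A_B$ is a free product of groups of order 2, so $A_B$ and $K_B$ have the $R$-homology of a point.

Let $C$ be an $R$-module with trivial action. We claim that $H^q(\Gamma;C)=0$ for $q>0$. By induction on $n$ and Lemma 2.2, this holds for every $P_B$. So (2) reduces to the cochain complex of a simplex, which proves the claim.

For an $R\Sigma_n$-module $M$, inflation $H^*(\Sigma_n;M)\to H^*(\Pi_n;M)$ is therefore an isomorphism. Restriction is its inverse.

Farrell cohomology agrees with ordinary cohomology above the virtual cohomological dimension. So
$$\operatorname{res}\colon\hat H^j(\Pi_n;M)\longrightarrow\hat H^j(\Sigma_n;M)\tag{4}$$
is an isomorphism for all $M$ and all $j\ge n$.

Let $I=R\Sigma_n\otimes_RM$, with $\Sigma_n$ acting on the first factor. Then $\hat H^*(\Sigma_n;I)=0$. We show that $\hat H^*(\Pi_n;I)=0$ as well.

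Every finite subgroup of $\Gamma$ is a 2-group. So for odd $p$, any finite $p$-subgroup of $\Pi_n$ injects into $\Sigma_n$, and $I$ is an induced module over it. Also, 2 is invertible on $I$. Restriction to Sylow subgroups now gives $\hat H^*(K;I)=0$ for every finite $K\le\Pi_n$. The equivariant Farrell spectral sequence for the proper action on $\mathcal L$ [Br, X.4] gives $\hat H^*(\Pi_n;I)=0$.

Now use the exact sequence $0\to M'\to I\to M\to0$. Its connecting maps identify (4) for $M$ in degree $j$ with (4) for $M'$ in degree $j+1$. Descending induction proves that (4) is an isomorphism in all degrees. Restriction preserves cup products, which gives the ring statement. ∎

## 6. The prime 2

In this section cohomology has coefficients in $\mathbb F_2$.

**Proposition 6.1.** *The forest monomials $\alpha_f$ form a basis of $H^*(E_n)$. The Poincaré polynomial is $(1+nt)^{n-1}$.*

*Proof.* Induct on $n$. For a forest $f$, let $L(f)=[n]\setminus\operatorname{im}f$ be its set of childless vertices. This set is nonempty.

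Consider the restrictions of the classes $\alpha_{ij}$ to the stabilizer (3).

- If $j\in B$, then $\alpha_{ij}$ restricts to zero, by Lemma 2.2.
- If $i,j\notin B$, then $\alpha_{ij}$ is pulled back from $E_{n-|B|}$.
- For $i\in B$, the classes $\alpha_{ij}$ with $j\notin B$ restrict to a basis of $H^1$ of the $i$th copy of $F_{n-|B|}$. They restrict to zero on the other copies.

By the Künneth and Leray–Hirsch theorems and induction, the $\alpha_f$ with $B\subseteq L(f)$ restrict to a basis of $H^*(E_n\cap P_B)$. All other $\alpha_f$ restrict to zero.

Now take the spectral sequence (2) for the action of $E_n$. Its $q$th row is the direct sum, over forests $f$ with $|f|=q$, of the simplicial cochain complexes of the simplices $\Delta_{L(f)}$. Each summand has cohomology only in degree zero. That cohomology is generated by the constant cochain, which is the family of restrictions of $\alpha_f$.

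So the second page is concentrated in column zero, and the edge isomorphism sends the $\alpha_f$ to a basis. By Cayley's formula for rooted forests, there are $\binom{n-1}{q}n^q$ forests with $|f|=q$. ∎

*Proof of Theorem A(4).* We first verify the relations. Set $y_{0j}=0$, and take distinct $a,b,c\in\{0,\dots,n\}$. Killing the other generators maps $\Gamma$ to the group of outer automorphisms of $\langle s_a,s_b,s_c\rangle$ that preserve the three conjugacy classes of involutions.

This group is a free product $\langle\tau_a\rangle*\langle\tau_b\rangle*\langle\tau_c\rangle$ of groups of order 2, by the three-factor case of [MM]. Here $\tau_b$ is represented by conjugating either one of $s_a,s_c$ by $s_b$, and similarly for $\tau_a,\tau_c$.

Evaluation on the $c_{ij}$ shows that the character dual to $\tau_b$ pulls back to $y_{ab}+y_{cb}$. Characters dual to different free factors have zero cup product. Hence
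$$(y_{ab}+y_{cb})(y_{ac}+y_{bc})=0.\tag{5}$$

Taking $(a,b,c)=(0,j,i)$ gives the first relation. Taking $(i,j,k)$ then gives the second, which we can rewrite as
$$\alpha_{ij}\alpha_{jk}=\alpha_{ik}(\alpha_{ij}+\alpha_{kj}).\tag{6}$$
Taking $(i,0,k)$ gives $(y_{i0}+y_{k0})\alpha_{ik}=0$. On $E_n$ we have $y_{i0}=\sum_{j\neq i}\alpha_{ij}$, so
$$\alpha_{ik}^2=\sum_{j\ne i,k}\alpha_{ik}(\alpha_{ij}+\alpha_{kj}).$$
By (6), this is the third relation.

By Proposition 6.1, it remains to show that forest monomials span the abstract algebra with these relations. Represent a monomial by a directed multigraph, with an arrow $i\to j$ for each factor $\alpha_{ij}$.

A monomial containing a directed cycle is zero. For a cycle of length two, this is the first relation. For a longer simple cycle, (6) shows that the monomial is divisible by that of a shorter cycle.

An acyclic graph that is not a forest has two arrows with a common tail $i$. The second or third relation rewrites its monomial as a sum. In each term, these two arrows are replaced by a path $i\to j\to k$ that passes through both of their heads. So the reachability relation of the new graph contains that of the old graph.

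Let $r(v)$ be the number of vertices reachable from $v$. For each new term, one of the following holds:

- it contains a cycle, and so is zero;
- its reachability relation is strictly larger;
- its reachability relation is unchanged, and the sum of $r(\text{tail})$ over all arrows has decreased by $r(i)-r(j)>0$.

The rewriting therefore terminates in a sum of forest monomials. ∎

*Proof of Theorem A(5).* The classes $\alpha_f$ extend to $\Gamma$. Apply Leray–Hirsch to $E_n\to\Gamma\to(\mathbb Z/2)^n$. It shows that the monomials
$$m=t_1^{e_1}\cdots t_n^{e_n}\,\alpha_f$$
form a basis of $H^*(\Gamma)$. The group $\Sigma_n$ permutes this basis, and the stabilizer of $m$ is $S=\Sigma_{f,e}$.

We claim that $m$ extends to $\Gamma\rtimes S$. Take a real vector space with one basis vector for each edge of $f$, and one for each pair $(i,l)$ with $1\le l\le e_i$. Let $\Gamma$ act diagonally, through the corresponding sign characters $(-1)^{\alpha_{i,f(i)}}$ and $(-1)^{t_i}$. Let $S$ permute the basis. This defines a representation of $\Gamma\rtimes S$ whose top Stiefel–Whitney class restricts to $m$.

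Let $\mathcal P_*$ be a free resolution of $\mathbb F_2$ over $\mathbb F_2\Pi_n$, and put $C^*=\operatorname{Hom}_\Gamma(\mathcal P_*,\mathbb F_2)$. By the claim, $m$ is represented by an $S$-invariant cocycle in $C^*$. Choose such a cocycle for one monomial in each orbit, and take its translates. This gives a $\Sigma_n$-equivariant quasi-isomorphism
$$H^*(\Gamma)\longrightarrow C^*,$$
where the source has zero differential.

The terms of $C^*$ are coinduced $\Sigma_n$-modules. So its hypercohomology is $H^*((C^*)^{\Sigma_n})=H^*(\Pi_n)$. The source is the sum of the permutation modules $\mathbb F_2[\Sigma_n/\Sigma_{f,e}]$, placed in degrees $|f|+|e|$. Taking hypercohomology and applying Shapiro's lemma gives the formula. ∎
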